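# The layered Kac–Ising model at all couplings: Lebowitz–Penrose limit, spontaneous magnetization, and the $\gamma^{2/3}$ threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ising model on $\mathbb Z^2$ with a horizontal Kac interaction of range $\gamma^{-1}$ and a vertical nearest-neighbour coupling $\lambda$. Cassandro, Colangeli and Presutti found its pressure as $\gamma\to0$, for small $\lambda\ge0$ and at the mean-field critical temperature. We find it for all parameters, with an optimal uniform error $O(\gamma)$. We prove that the spontaneous magnetization converges, and we determine the shift of the critical temperature with its exact constant. We also prove the conjecture of Fontes, Marchetti, Merola, Presutti and Vares that critical layers order at a coupling of order $\gamma^{2/3}$.

## 1. Introduction

### The model

Let $J$ be an even $C^1$ probability density supported in $[-1,1]$, and put $v^2=\int r^2J(r)\,dr$. As in [3] we assume $J(0)>0$; this is used only in Section 5. Set $J_\gamma(0)=0$ and $J_\gamma(x)=c_\gamma\gamma J(\gamma x)$ for $x\ne0$, normalized by $\sum_xJ_\gamma(x)=1$. (Including $x=0$ in the normalization only multiplies $\beta$ below by $1-O(\gamma)$.) The Gibbs weight is $e^{-H}$, where

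$$-H=\frac\beta2\sum_{x,x',i}J_\gamma(x-x')\sigma_{(x,i)}\sigma_{(x',i)}+\lambda\sum_{x,i}\sigma_{(x,i)}\sigma_{(x,i+1)}+h\sum_z\sigma_z .$$

Let $\Pi_\gamma(\beta,\lambda,h)$ be the infinite-volume pressure. For $\lambda\ge0$, let $m_\gamma(\beta,\lambda)$ be the spontaneous magnetization, and let $\beta_c(\gamma,\lambda)=\inf\{\beta:m_\gamma>0\}$.

For the nearest-neighbour chain with coupling $\lambda$, let $p(b,b')$ be the pressure in a field alternating between $b$ and $b'$. Write $p(b)=p(b,b)$, and let $f_\lambda$ be its Legendre transform. Recall that

$$p'(b)=\frac{\sinh b}{\sqrt{\sinh^2b+e^{-4\lambda}}}.$$

Let $m_0(\beta,\lambda)$ be the largest solution of $m=p'(\beta m)$. For $\lambda\geq 0$ it is positive exactly when $\beta e^{2\lambda}>1$.

### Previous results

The best results I know for this model are the following.

* Cassandro, Colangeli and Presutti [1, Theorem 1] proved that $\Pi_\gamma(1,\lambda,h)\to\max_m\{hm+m^2/2-f_\lambda(m)\}$ for sufficiently small $\lambda\ge0$. They left open the removal of this restriction and the convergence of $m_\gamma$.
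* Fontes, Marchetti, Merola, Presutti and Vares proved that $m_\gamma>0$ for small $\gamma$ when $\beta>1$ and $\lambda=\gamma^A$ [2], and when $\beta=1$ and $\lambda>0$ is fixed [3]. In [3] they conjectured that for $\beta=1$ and $\lambda=\kappa\gamma^{2/3}$ there is a phase transition for large $\kappa$ and none for small $\kappa$.
* Mountford, Vares and Xue [4] solved an analogous problem for independent percolation, where the exponent is $2/5$.

For the isotropic planar Kac model, Cassandro, Marra and Presutti [5] proved a lower bound of order $\gamma^2\log\gamma^{-1}$ on $\beta_c-1$. That shift is the Wick renormalization appearing in [6].

### New results

**Theorem 1 (pressure).** There are $C,\gamma_0>0$, depending only on $J$, such that for all $\gamma\le\gamma_0$, $\beta>0$ and $\lambda,h\in\mathbb R$,

$$0\le\Pi_\gamma-\Pi\le C\gamma,\qquad \Pi:=\max_{a,a'\in\mathbb R}\Big\{p(h+a,h+a')-\frac{a^2+a'^2}{4\beta}\Big\}.$$

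For $\lambda\ge0$ we have $\Pi=\max_{|m|\le1}\{hm+\beta m^2/2-f_\lambda(m)\}$. The order $\gamma$ cannot be improved.

**Theorem 2 (magnetization).** For all $\beta,\lambda>0$, $\ m_\gamma(\beta,\lambda)\to m_0(\beta,\lambda)$ as $\gamma\to0$.

To describe the critical region, put

$$t=\beta e^{2\lambda}-1,\qquad w=\frac{3-e^{-4\lambda}}6,\qquad S=\frac{3-e^{-4\lambda}}{2\pi v\sqrt{2(1-e^{-4\lambda})}}\;\gamma\log\frac{\lambda^{3/2}}\gamma .$$

**Theorem 3 (critical region).**

(a) Along any sequence with $\lambda$ bounded and $\lambda^{3/2}/\gamma\to\infty$,
$$\beta_c(\gamma,\lambda)=e^{-2\lambda}\big(1+S+o(S)\big).$$

(b) If in addition $0\le t\to0$ and $t=O(\lambda)$, then
$$w\,m_\gamma^2=(t-S)_++o(t+S).$$

(c) There is $c>0$ such that $\beta_c e^{2\lambda}\ge1+c\gamma^{2/3}$ for all small $\gamma$ and all $0\le\lambda\le\gamma^{2/3}$.

**Corollary 4 (the conjecture of [3]).** There are $0<c_-<c_+<\infty$ such that, for all small $\gamma$,

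$$m_\gamma(1,\lambda)=0\ \text{ if }0\le\lambda\le c_-\gamma^{2/3},\qquad m_\gamma(1,\lambda)>0\ \text{ if }\lambda\ge c_+\gamma^{2/3}.$$

Moreover, $m_\gamma(1,\lambda)/m_0(1,\lambda)\to1$ whenever $\gamma\to0$ and $\lambda\gamma^{-2/3}\to\infty$. In particular $m_\gamma(1,\lambda)\sim\sqrt{6\lambda}$ throughout $\gamma^{2/3}\ll\lambda\ll1$.

Remark (b) after the main theorem in the arXiv version of [4] infers that the Ising model is disordered at $\lambda=\kappa\gamma^{2/5}$ for small $\kappa$, which would contradict Corollary 4. That inference uses the random-cluster weights $1-e^{-J_\gamma}$. At $\beta=1$ the correct weights are $1-e^{-2J_\gamma}$, so the dominating percolation has mean horizontal degree about $2$ and is not the critical one studied there. The percolation theorem of [4] is unaffected.

**Methods.** Theorem 1 combines a Gaussian transformation with a transfer-matrix norm bound. Near criticality we combine Schwinger–Dyson identities with correlation inequalities, in the spirit of [7]. Order is obtained from a random-cluster coarse graining in the spirit of [8], together with the idea, due to Lebowitz [9], of comparing two states through their energies.

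## 2. Proof of Theorem 1

Throughout, $\gamma$ is small. Write $\hat J(k)=\sum_xJ_\gamma(x)e^{ikx}$ for $|k|\le\pi$. We have

$$|\hat J(k)|\le(1+ck^2/\gamma^2)^{-1/2},\qquad\int_{-\pi}^\pi\hat J(k)_+\,dk\le C\gamma.\tag{1}$$

The first bound follows from Taylor's formula for $|k|\le\gamma$. For large $|k|/\gamma$ it follows by summation by parts, which gives $|\hat J(k)|\le C\gamma/|k|$. In between, use the locally uniform convergence of $\hat J(\gamma k)$ to $\int J(r)e^{ikr}dr$, whose modulus is less than $1$ for $k\ne0$.

For the second bound, restore the nonnegative term $x=0$, obtaining a transform $F\ge\hat J$. Since $J\in C^1$, Parseval's identity gives $\int(1+k^2/\gamma^2)F^2\le C\gamma$. By Cauchy–Schwarz, $\int|F|\le C\gamma$.

**Upper bound.** Let $T=(e^{\lambda\sigma\sigma'})_{\sigma,\sigma'=\pm1}$ and $E_b=\operatorname{diag}(e^{b/2},e^{-b/2})$. The largest eigenvalue of $E_bTE_{b'}^2TE_b$ is $e^{2p(b,b')}$, so $\|E_bTE_{b'}\|=e^{p(b,b')}$. Hence a periodic column of length $L$ in arbitrary fields $b_i=h+a_i$ has partition function

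$$\operatorname{tr}\prod_iE_{b_i}TE_{b_{i+1}}\le2e^{\sum_ip(b_i,b_{i+1})}\le2\exp\Big(L\,\Pi(\beta')+\sum_i\frac{a_i^2}{2\beta'}\Big)\tag{2}$$

for every $\beta'>0$.

On the $L\times L$ torus, let $\mathsf K$ be the $L\times L$ circulant matrix with eigenvalues $\hat J(k)_+$. Replacing $J_\gamma$ by $\mathsf K$ increases the partition function $Z$. The new horizontal weight equals $\mathbb E\exp\sum_za_z\sigma_z$, where the rows of $a$ are independent centred Gaussian vectors with covariance $\beta\mathsf K$. Given $a$, the columns of spins decouple. For $\beta'>\beta$, (2) yields

$$Z\le2^Le^{L^2\Pi(\beta')}\det\big(1-(\beta/\beta')\mathsf K\big)^{-L/2}.$$

Let $L\to\infty$ and then $\beta'\downarrow\beta$. This gives

$$\Pi_\gamma-\Pi\le-\frac1{4\pi}\int_{-\pi}^\pi\log(1-\hat J(k)_+)\,dk\le C\gamma .$$

The last step uses (1): $-\log(1-\hat J_+)$ is at most $\log(C\gamma^2/k^2)$ for $|k|\le\gamma$, and at most $C\hat J_+$ elsewhere.

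**Lower bound.** Let $(a,a')$ be a maximizer. By stationarity, the chain in the alternating field $(h+a,h+a')$ has sublattice magnetizations $a/\beta$ and $a'/\beta$. Use independent copies of this chain as a trial state in the Gibbs variational principle:

$$\Pi_\gamma\ge p(h+a,h+a')-\frac{a^2+a'^2}{2\beta}+\frac{a^2+a'^2}{4\beta}=\Pi .$$

**The case $\lambda\ge0$.** Now $T$ is positive semidefinite, so $\|E_bTE_{b'}\|\le\|E_bT^{1/2}\|\,\|T^{1/2}E_{b'}\|$. This says that $2p(b,b')\le p(b)+p(b')$. Therefore

$$\Pi=\max_a\{p(h+a)-a^2/2\beta\}=\max_m\max_a\{(h+a)m-f_\lambda(m)-a^2/2\beta\},$$

which is the stated formula.

**Optimality.** If $h=0$, $\lambda\ge0$ and $\beta\le e^{-2\lambda}$, then $\Pi=p(0)=\Pi_\gamma|_{\beta=0}$. By Griffiths' inequality, two spins at horizontal distance $x$ have correlation at least $\tanh(\beta J_\gamma(x))$. Integrating in $\beta$ gives $\Pi_\gamma-\Pi\ge\frac12\sum_x\log\cosh(\beta J_\gamma(x))\ge c\beta^2\gamma$. ∎

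## 3. Tools

From now on $h\ge0$ and $0\le\lambda\le\lambda_0$, with $\lambda_0$ arbitrary and fixed. Constants may depend on $J$ and $\lambda_0$.

We use the GKS, FKG and GHS inequalities [10, 11]. GKS says that expectations of products of spins are nonnegative and increase with nonnegative couplings and fields. FKG says that increasing functions are positively correlated. GHS says that third cumulants of spins are nonpositive in nonnegative fields.

For $h>0$ the infinite-volume Gibbs state is unique [10]. Its magnetization $M(h)$ decreases to $m_\gamma$ as $h\downarrow0$.

### The chain

Put $\theta=\tanh\lambda$ and $\chi=e^{2\lambda}=\sum_j\theta^{|j|}$. Let $\kappa_{i_1\dots i_r}(b)$ denote the joint cumulants of the spins of the chain on $\mathbb Z$ in a bounded field $b=(b_j)$. Differentiating in $b_j$ adds an index $j$. We claim that

$$0\le\kappa_{ij}(b)\le\theta^{|i-j|},\qquad|\kappa_{i_1\dots i_r}(b)|\le C\theta^{\operatorname{diam}\{i_1,\dots,i_r\}/4}\quad(r\le5).\tag{3}$$

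Indeed, the chain is Markov, and $\mathbb E[\sigma_{j+1}\mid\sigma_j]=\tanh(\lambda\sigma_j+\text{const})$ is an affine function of $\sigma_j$ with slope in $[0,\theta]$. This proves the first bound. It also shows that moments factorize across a gap of length $d$ up to an error $\theta^d$. Mixed cumulants of two independent groups vanish, so taking the largest gap proves the second bound.

At $b=0$, odd cumulants vanish, $\kappa_{ij}=\theta^{|i-j|}$, and $\kappa_{ijkl}=-2\theta^{(l-i)+(k-j)}$ for $i\le j\le k\le l$. Put $W_{ijkl}=-\kappa_{ijkl}(0)/(6\chi^3)\ge0$. Since $p'(b)=\chi b-w\chi^3b^3+O(b^5)$, we have

$$\sum_{j,k,l}W_{ijkl}=w,\qquad\sum_{k,l}W_{ijkl}\le C(1+|i-j|)^2\theta^{|i-j|}.\tag{4}$$

### A random walk

Let $q(j)=\theta^{|j|}/\chi$. Its variance is $v_\lambda^2=(\chi^2-1)/2\asymp\lambda$, and $\hat q(k)=(1+v_\lambda^2(1-\cos k))^{-1}$.

On $\mathbb Z^2$, let $\mathsf J$ be horizontal convolution with $J_\gamma$, and let $\mathsf X$ be vertical convolution with $\chi q$. Then $\mathsf P=\chi^{-1}\mathsf J\mathsf X$ is a symmetric Markov kernel, and $\beta\mathsf J\mathsf X=(1+t)\mathsf P$. The numbers $g_r=\max_{z,y}\mathsf P^r(z,y)$ are nonincreasing, and $g_1\asymp\gamma$. Fourier inversion and (1) give

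$$g_r\le C\gamma\,r^{-1/2}(1+\lambda r)^{-1/2}.\tag{5}$$

Dominated convergence in the rescaled Fourier integrals gives

$$J_\gamma^{*r}(0)\sim\max J_\gamma^{*r}\sim\frac\gamma{v\sqrt{2\pi r}},\qquad q^{*r}(j)\sim\max q^{*r}\sim\frac1{v_\lambda\sqrt{2\pi r}}.\tag{6}$$

The first statement holds as $\gamma\to0$ and $r\to\infty$. The second holds as $\lambda r\to\infty$ with $j$ fixed.

### Finite volumes

For a rectangle $\Lambda$, let $\langle\cdot\rangle_h$ be the Gibbs state in $\Lambda$ with free boundary conditions. Functions on $\Lambda$ are extended by zero. Write $\mathsf J_\Lambda=1_\Lambda\mathsf J1_\Lambda$, and define $\mathsf X_\Lambda,\mathsf P_\Lambda$ likewise. These three matrices commute, and $\mathsf P_\Lambda=\chi^{-1}\mathsf J_\Lambda\mathsf X_\Lambda$. Put

$$\sigma(f)=\sum_zf(z)\sigma_z,\qquad\phi=\mathsf J_\Lambda\sigma,\qquad u(z)=\langle\sigma_z\rangle_h .$$

Conditionally on the other columns, column $x$ is distributed as the restriction of the chain in the field

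$$b_j=\beta\phi_{(x,j)}+h1_\Lambda(x,j).\tag{7}$$

**Lemma 5.** Let $h>0$, and let $M_0(h)$ be the positive solution of $m=p'(h+\beta m)$. Then $M(h)\le M_0(h)$. For $f\ge0$,

$$\operatorname{Var}_h\sigma(f)\le\|f\|_\infty\|f\|_1M(h)/h.\tag{8}$$

If $t\ge0$, then for all $n\ge1$,

$$\operatorname{Cov}_h(\phi_z,\phi_y)\le(1+t)^n\Big(\chi\sum_{r=1}^ng_r+g_nM(h)/h\Big).\tag{9}$$

*Proof.* The first claim follows from the standard GHS interpolation. For $0\le a\le\beta$, let $F_z(a)$ be the mean of $\sigma_z$ in $\Lambda$ with Kac strength $a$ and field $h+(\beta-a)M_0$. Then $F_z(0)\le M_0$, and GHS gives

$$F_z'\le\sum_y\operatorname{Cov}(\sigma_z,\sigma_y)\big((\mathsf JF)_y-M_0\big)\le|\Lambda|\max_y(F_y-M_0)_+ .$$

By Gronwall's lemma, $F_z(\beta)\le M_0$.

Let $\mathsf C$ be the covariance matrix of the spins. Its entries are nonnegative. By concavity in $h$ (GHS), $\sum_y\mathsf C(z,y)\le u(z)/h\le M(h)/h$. This gives (8).

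For $z=(x,i)$, conditioning on the other columns and using (3) gives

$$\mathsf C(z,y)\le\mathsf X(z,y)+\operatorname{Cov}(\kappa_i(b),\sigma_y).$$

By (3), $\sum_j\theta^{|i-j|}b_j-\kappa_i(b)$ is increasing in $\sigma$. So FKG gives $\mathsf C\le\mathsf X+(1+t)\mathsf P\mathsf C$ entrywise. Iterate $n$ times, use $(\mathsf P^n\mathsf C)(z,y)\le g_nM(h)/h$, and multiply by $\mathsf J$ on both sides. This gives (9). ∎

**Lemma 6.** If $m_\gamma>0$, $h>0$ and $M(h)<1/2$, then $h\le2(\beta+2\lambda)M(h)^3$.

*Proof.* We use the Aizenman–Barsky–Fernández inequality [12]. For a translation-invariant pair ferromagnet on a torus it gives, in our variables,

$$M\le h\partial_hM+M^3+M^2(\beta\partial_\beta+\lambda\partial_\lambda+h\partial_h)M .$$

Put $B=\beta+2\lambda$. GHS gives $(\beta\partial_\beta+\lambda\partial_\lambda)M\le BM\partial_hM$ and $h\partial_hM\le M$. Hence $M-2M^3\le(h+BM^3)\partial_hM$.

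Regard $y=h/M$ as a function of $M\le1/2$. The last inequality implies $y'\le4My+2BM$, so $(ye^{-2M^2})'\le2BM$. For $0<h_1<h$ we obtain

$$h/M(h)\le2\big(h_1/M(h_1)+BM(h)^2\big).$$

Take the infinite-volume limit, and then let $h_1\downarrow0$. ∎

## 4. A finite-size criterion for order

Tile $\mathbb Z^2$ by translates $Q_\alpha$, $\alpha\in\mathbb Z^2$, of an $L_1\times L_2$ rectangle $Q$. Let $R_\alpha$ and $\Lambda_\alpha$ be the unions of the $3\times3$ and $5\times5$ tiles centred at $Q_\alpha$. Write $R=R_0$, $\Lambda=\Lambda_0$ and $\bar\sigma=|R|^{-1}\sum_{z\in R}\sigma_z$.

**Proposition 7.** For each $\delta>0$ there is $\varepsilon>0$, depending only on $\delta$, with the following property. Suppose that for some $Q$ and some $m,h>0$,

$$M(h)\le(1+\varepsilon)m,\qquad hm|Q|\ge1/\varepsilon,\qquad\langle\bar\sigma^2\rangle_0\ge(1-\varepsilon)m^2,\tag{10}$$

where the last expectation is in $\Lambda$ at zero field. Then $m_\gamma\ge(1-\delta)m$.

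*Proof.* Let $\mathbb P_\Lambda$ and $\mathbb P$ be the free random-cluster measures of the zero-field model in $\Lambda$ and in $\mathbb Z^2$ [13]. In finite volume, the spins are obtained by giving independent fair signs to the clusters $\mathcal C$. The measure $\mathbb P$ is translation invariant and dominates products of free measures on disjoint sets. Also $m_\gamma\ge\mathbb P(0\leftrightarrow\infty)$.

Under either measure, for a finite set $B$ of sites,

$$\mathbb E\prod_{\mathcal C}\cosh(h|\mathcal C\cap B|)\le e^{hM(h)|B|}.\tag{11}$$

In finite volume the left side is $\langle e^{h\sigma(1_B)}\rangle_0$. By GKS, the derivative of $\log\langle e^{a\sigma(1_B)}\rangle_0$ is at most $M(h)|B|$ for $0\le a\le h$, which proves (11). The bound passes to $\mathbb P$ because the product is an increasing limit of local functions.

*Step 1: a large cluster exists.* Work under $\mathbb P_\Lambda$. For $B=R$, or for a tile $B\subset R$, put

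$$\rho_B(\mathcal C)=\frac{|\mathcal C\cap B|}{m|B|},\qquad Y_B=\frac1{hm|B|}\sum_{\mathcal C}\log\cosh(h|\mathcal C\cap B|).$$

By (10) and (11), $\mathbb P_\Lambda(Y_B>1+\varepsilon+x)\le e^{-x/\varepsilon}$ for $x\geq0$. Thus $\|(Y_B-1)_+\|_{L^2}\le C\varepsilon$. Since $\log\cosh x\ge x-1$, every cluster satisfies $\rho_B(\mathcal C)\le Y_B+\varepsilon$.

Let $\mathcal C^*$ maximize $\rho_R$, with value $\rho^*$. Comparing derivatives shows that $x^2/(x+2)\le\log\cosh x$ for $x\ge0$. Therefore

$$\sum_{\mathcal C}\rho_R(\mathcal C)^2\le(\rho^*+2\varepsilon)Y_R\le\rho^*+2\varepsilon+(Y_R+3\varepsilon)(Y_R-1)_+ .$$

The left side has mean $\langle\bar\sigma^2\rangle_0/m^2\ge1-\varepsilon$. Hence $\mathbb E\rho^*\ge1-C\varepsilon$.

Now $\rho^*$ is the average of $\rho_B(\mathcal C^*)$ over the nine tiles, and each tile satisfies $\mathbb E(\rho_B(\mathcal C^*)-1)_+\le C\varepsilon$. It follows that $\mathbb E(1-\rho_B(\mathcal C^*))_+\le C\varepsilon$ for each tile. Call a cluster *heavy* in $B$ if $\rho_B\ge1-\sqrt\varepsilon$. With probability at least $1-C\sqrt\varepsilon$, some cluster is heavy in all nine tiles.

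*Step 2: gluing.* Work under $\mathbb P$. Let $E_\alpha$ be the increasing event that the configuration restricted to $\Lambda_\alpha$ has a cluster heavy in all tiles of $R_\alpha$. Any finite $I\subset\mathbb Z^2$ contains at least $|I|/25$ indices with disjoint $\Lambda_\alpha$. So the probability that $E_\alpha$ fails for all $\alpha\in I$ is at most $(C\sqrt\varepsilon)^{|I|/25}$.

Let $F_\alpha$ be the event that two distinct clusters of the full configuration are heavy in $Q_\alpha$. Apply (11) to $B=\bigcup_{\alpha\in I}Q_\alpha$, using $\cosh(a+b)\ge\cosh a\cosh b$ for $a,b\ge0$. For small $\varepsilon$ we get

$$\mathbb P\Big(\bigcap_{\alpha\in I}F_\alpha\Big)\le\big(4e^{-(1-2\sqrt\varepsilon-\varepsilon)hm|Q|}\big)^{|I|}\le\big(4e^{-1/(2\varepsilon)}\big)^{|I|}.$$

Call $\alpha$ *good* if $E_\alpha\setminus F_\alpha$ occurs. If all of $I$ is bad, at least half of $I$ is bad for the same reason. Hence $\mathbb P(\text{all of }I\text{ is bad})\le\epsilon_1^{|I|}$, where $\epsilon_1\to0$ as $\varepsilon\to0$.

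There are at most $k8^k$ $*$-circuits of length $k$ around the origin. So, with probability tending to $1$ as $\varepsilon\to0$, the origin starts an infinite nearest-neighbour path of good indices. The heavy clusters of two adjacent good tiles coincide. Thus there is an infinite cluster that is heavy in $Q_0$. Averaging over the sites of $Q_0$ gives $\mathbb P(0\leftrightarrow\infty)\ge(1-\delta)m$ for small $\varepsilon$. ∎

We shall verify the last condition of (10) with two devices.

**Lowering the couplings.** Put $D(z,y)=\langle\sigma_z\sigma_y\rangle_h-\langle\sigma_z\sigma_y\rangle_0\ge0$, and let $e=(0,1)$. Given $0<\Delta<\min(\beta,\lambda)$, there is $a\in[0,\Delta]$ such that, at the couplings $(\beta-a,\lambda-a)$,

$$\frac12\sum_{z,y\in\Lambda}\mathsf J(z,y)D(z,y)+\sum_{z,z+e\in\Lambda}D(z,z+e)\le\frac{hM(h)|\Lambda|}\Delta .\tag{12}$$

Here $M$ is taken at the original couplings. Indeed, the left side is minus the $a$-derivative of $\log(Z_{\Lambda,h}/Z_{\Lambda,0})$, which takes values in $[0,hM(h)|\Lambda|]$. By GKS it suffices to bound $\langle\bar\sigma^2\rangle_0$ from below at the lowered couplings.

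**A touching point.** Let $\Psi(y)=\cos(\pi y/2)1_{|y|\le1}$. This function is Lipschitz, and

$$\tfrac12\big(\Psi(y+a)+\Psi(y-a)\big)\ge(1-2a^2)_+\Psi(y).\tag{13}$$

For $|y|,|a|\le1$ this follows from $\Psi\ge\cos(\pi\,\cdot/2)$ on $[-2,2]$. Otherwise the right side vanishes.

For $z_0=(x_0,i_0)\in R$, consider $\Psi(\frac{x-x_0}{L_1})\Psi(\frac{i-i_0}{L_2})$, which is supported in $\Lambda$. Let $\psi$ be its largest multiple satisfying $\psi\le u$. For $h>0$ there is then a *touching point* $z\in\Lambda$ with

$$0<u(z)=\psi(z)\le\psi(z_0)\le u(z_0).\tag{14}$$

So it suffices to bound $u$ from below at touching points.

## 5. Proof of Theorem 2

Lemma 5 gives $m_\gamma\le m_0$, so assume $m:=m_0(\beta,\lambda)>0$. Fix a small $\varepsilon>0$, and choose $\Delta$ with $m_0(\beta-\Delta,\lambda-\Delta)\ge(1-\varepsilon)m$. For a large integer $K$ take

$$L_1=\lceil K/\gamma\rceil,\qquad L_2=K,\qquad h=K^{-3/2}.$$

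For large $K$ and then small $\gamma$, the first two conditions of (10) hold, the first by Lemma 5. Lower the couplings as in (12), and keep calling them $\beta,\lambda$. Constants below do not depend on $K$ or $\gamma$.

*Step 1: the magnetization in the field.* Let $z=(x,i)$ be a touching point. By (8), $\operatorname{Var}_h\phi_y\le C\gamma/h$. By (3) and (7),

$$u(z)=\langle\kappa_i(b)\rangle_h\ge\kappa_i(\langle b\rangle_h)-C\sqrt{\gamma/h}.$$

We have $\langle b_j\rangle_h\ge b_j^*+h1_{j=i}$, where $b_j^*=\beta(\mathsf J\psi)(x,j)$. Since $\kappa_{ii}\ge c$ in bounded fields, $\kappa_i(\langle b\rangle_h)\ge\kappa_i(b^*)+ch$.

Expand $\kappa_i(b^*)$ around the constant field $b^0=\beta u(z)$. The Lipschitz property of $\Psi$ and (13) give

$$|b^*_{i+j}-b^0|\le\frac{C(1+|j|)}K,\qquad b^*_{i+j}+b^*_{i-j}-2b^0\ge-\frac{C(1+j^2)}{K^2}.$$

The coefficients $\kappa_{i,i+j}(b^0)$ are nonnegative and even in $j$. So (3) gives $\kappa_i(b^*)\ge p'(b^0)-CK^{-2}$. Altogether,

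$$u(z)\ge p'(\beta u(z))+cK^{-3/2}-CK^{-2}-C\sqrt{\gamma/h}>p'(\beta u(z))$$

for large $K$ and then small $\gamma$. Since $p'$ is concave on $[0,\infty)$, $u(z)$ exceeds the value of $m_0$ at the lowered couplings. By (14), $u\ge(1-\varepsilon)m$ on $R$.

*Step 2: removing the field.* Let $G_h(z,y)=\langle\sigma_z\sigma_y\rangle_h$. By FKG, $G_h\ge(1-\varepsilon)^2m^2$ on $R\times R$. Lebowitz's inequality [9], applied to the states with fields $h$ and $0$, reads

$$|G_h(z_0,y)G_0(z_0,z)-G_h(z_0,z)G_0(z_0,y)|\le D(z,y).$$

Thus, within $R$, the ratio $G_0(z_0,\cdot)/G_h(z_0,\cdot)$ changes by at most $CD(z,y)$ between $z$ and $y$. It equals $1$ at $z_0$. Hence every path $z_0,\dots,z_k$ in $R$ satisfies

$$D(z_0,z_k)\le C\sum_{j=1}^kD(z_{j-1},z_j).$$

Since $J(0)>0$, we can cut each row of $R$ into intervals of length comparable to $\gamma^{-1}$, so that $J_\gamma\ge c\gamma$ between distinct sites of equal or adjacent intervals. Join two independent uniform sites of $R$ as follows. First move vertically to the correct row. Then move horizontally, through one uniformly chosen site in each intermediate interval.

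A given vertical edge is used with probability at most $C/L_1\le CK/|R|$. A given horizontal edge $\{z,y\}$ of the permitted kind is used with probability at most $C\gamma^2/L_2\le CK\mathsf J(z,y)/|R|$. By (12), the average of $D$ over $R\times R$ is at most $CKh$. Therefore

$$\langle\bar\sigma^2\rangle_0\ge(1-\varepsilon)^2m^2-CK^{-1/2}.$$

As $\varepsilon$ is arbitrary, Proposition 7 gives $\liminf m_\gamma\ge m$. ∎

## 6. Identities near the critical point

In this section $s\in(0,1]$ is a scale such that

$$0\le t\le s,\qquad0\le h\le s^{3/2},\qquad\sum_{r=1}^{\lceil1/s\rceil}g_r\le C_0s.\tag{15}$$

Constants may depend on $C_0$, but not on $\Lambda$, $h$ or $s$. Condition (15) implies $\gamma\le Cs$ and $g_{\lceil1/s\rceil}\le C_0s^2$. For a random variable $Y$, write $Y=\mathcal O(a)$ if $\|Y\|_{L^k}\le C_ka$ for every $k<\infty$.

Call $f$ *admissible* if $0\le f\le\mathsf J_\Lambda f'$ for some $f'\ge0$ with $\|f'\|_1\le3$. Then $\mathsf P_\Lambda f$ is also admissible, and every column sum $\sum_jf(x,j)$ is at most $C\gamma\le Cs$. The vectors $\mathsf J_\Lambda\delta_z$ and $\mathsf P_\Lambda\delta_z$ are admissible.

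**Lemma 8.** We have $M(h)\le C\sqrt s$, and $\sigma(f)=\mathcal O(\sqrt s)$ for admissible $f$.

*Proof.* Since $p'(b)\le\chi b-cb^3$ on $[0,3]$, we have $cM_0^3\le tM_0+\chi h$. Lemma 5 now gives the first claim.

For $h=s^{3/2}$, (9) with $n=\lceil1/s\rceil$ gives $\langle\phi_z^2\rangle\le Cs$. By GKS and Minkowski's inequality, $\langle\sigma(f)^2\rangle\le Cs$ for all admissible $f$ and all $h\le s^{3/2}$. For $a\ge0$, GKS and GHS give

$$\langle e^{-a\sigma(f)}\rangle\le\langle e^{a\sigma(f)}\rangle\le\exp\big(a\langle\sigma(f)\rangle+\tfrac12a^2\operatorname{Var}\sigma(f)\big).$$

Take $a=s^{-1/2}$. ∎

**Lemma 9.** For $z=(x,i)\in\Lambda$, writing $\phi_j=\phi_{(x,j)}$,

$$u(z)=(1+t)\mathsf Pu(z)+h\,\mathsf X1_\Lambda(z)-\sum_{j,k,l}W_{ijkl}\langle\phi_j\phi_k\phi_l\rangle+O(s^2).\tag{16}$$

In particular, $u=\mathsf P_\Lambda u+O(s^{3/2})$.

Next, let $\Gamma_n=\sum_{r=0}^{n-1}\mathsf P_\Lambda^r\mathsf X_\Lambda$. If $\|f_0\|_1\le1$ and $f_1,f_2$ are admissible, then

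$$\langle\sigma(f_0-\mathsf P_\Lambda^nf_0)\,\sigma(f_1)\rangle=(f_0,\Gamma_nf_1)+O(ns^2),\tag{17}$$

$$\begin{aligned}\langle\sigma(f_0-\mathsf P_\Lambda^nf_0)\,\sigma(f_1)\sigma(f_2)\rangle={}&(f_0,\Gamma_nf_1)\langle\sigma(f_2)\rangle\\&+(f_0,\Gamma_nf_2)\langle\sigma(f_1)\rangle+O(ns^{5/2}).\end{aligned}\tag{18}$$

*Proof.* The fields (7) satisfy $b_j=\chi^{-1}\phi_j+\mathcal O(s^{3/2})=\mathcal O(\sqrt s)$. Taylor expansion at $b=0$, with remainders controlled by (3), gives

$$\kappa_i(b)=(1+t)(\mathsf P_\Lambda\sigma)_z+h\,\mathsf X1_\Lambda(z)-\sum_{j,k,l}W_{ijkl}\phi_j\phi_k\phi_l+\mathcal O(s^2),$$

$$\kappa_{ij}(b)=\theta^{|i-j|}+\mathcal O(s),\qquad\kappa_{ijk}(b)=\mathcal O(\sqrt s).$$

Averaging the first line proves (16). That line also shows that

$$\kappa_i(b)=(\mathsf P_\Lambda\sigma)_z+\mathcal O(s^{3/2}).\tag{19}$$

By linearity and telescoping, it suffices to prove (17) and (18) for $n=1$ and $f_0=\delta_z$. By (19) and Lemma 8, we may replace $\sigma_z-(\mathsf P_\Lambda\sigma)_z$ by $\xi=\sigma_z-\kappa_i(b)$.

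Let $A_1,A_2=\mathcal O(\sqrt s)$ be the conditional means of $\sigma(f_1),\sigma(f_2)$ given the columns other than $x$. Then, exactly,

$$\langle\xi\sigma(f_1)\rangle=\sum_jf_1(x,j)\langle\kappa_{ij}(b)\rangle,$$

$$\begin{aligned}\langle\xi\sigma(f_1)\sigma(f_2)\rangle={}&\sum_j\big\langle\kappa_{ij}(b)\,[f_1(x,j)A_2+f_2(x,j)A_1]\big\rangle\\&+\sum_{j,k}f_1(x,j)f_2(x,k)\langle\kappa_{ijk}(b)\rangle .\end{aligned}$$

Insert the expansions of $\kappa_{ij}$ and $\kappa_{ijk}$, and use that the column sums are $O(s)$. ∎

### The equation of state

The estimates are uniform in $\Lambda$, and the kernels are summable. So the estimates hold for $\Lambda=\mathbb Z^2$. Take $h>0$, so that $u\equiv M=M(h)$. Put $f_j=\mathsf J\delta_{(0,j)}$ and $\bar\phi_j=\sigma(\mathsf P^nf_j)$.

Use (18) to replace $\phi_j,\phi_k,\phi_l$ by $\bar\phi_j,\bar\phi_k,\bar\phi_l$, one at a time. Each pair of indices contributes $\Gamma_n+\Gamma_n\mathsf P^n=\Gamma_{2n}$. Thus

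$$\begin{aligned}\langle\phi_j\phi_k\phi_l\rangle={}&\langle\bar\phi_j\bar\phi_k\bar\phi_l\rangle+O(ns^{5/2})\\&+M\big[(f_j,\Gamma_{2n}f_k)+(f_j,\Gamma_{2n}f_l)+(f_k,\Gamma_{2n}f_l)\big].\end{aligned}$$

Since $\mathsf J\Gamma_{2n}\mathsf J=\chi\sum_{r=1}^{2n}\mathsf J\mathsf P^r$, equation (16) becomes

$$\chi h=(S_n-t)M+\sum_{j,k,l}W_{0jkl}\langle\bar\phi_j\bar\phi_k\bar\phi_l\rangle+O(ns^{5/2}+s^2),\tag{20}$$

where

$$S_n=3\chi\sum_{j,k,l}W_{0jkl}\sum_{r=1}^{2n}J_\gamma^{*(r+1)}(0)\,q^{*r}(j-k).$$

## 7. Proof of Theorem 3 and Corollary 4

### 7.1. Part (c)

Take $s=\gamma^{2/3}$, so that the last condition of (15) follows from (5). Fix a small $\delta>0$ and put $n=\lceil\delta/s\rceil$.

Keep only the term $j=k=l=0$ in $S_n$. Since $\lambda\le s$, we have $q^{*r}(0)\ge e^{-2\lambda r}\ge c$ for $r\le2n$. So (6) gives $S_n\ge2c_1\sqrt\delta\,s$ for small $\gamma$, with $c_1\in(0,1)$ independent of $\delta$.

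Choose $t=c_1\sqrt\delta\,s$ and $h=\delta s^{3/2}$. The cubic term in (20) is nonnegative by GKS. Hence, for small $\gamma$,

$$c_1\sqrt\delta\,sM\le C\delta s^{3/2},\qquad\text{that is,}\qquad M\le C\sqrt{\delta s}.$$

If $m_\gamma>0$, Lemma 6 gives $\delta\le C\delta^{3/2}$, which is false for small $\delta$. So $m_\gamma=0$ at this value of $t$. This proves (c).

### 7.2. Parts (a) and (b): upper bound on the magnetization

Consider a sequence as in (b). Put

$$\ell=\log(\lambda^{3/2}/\gamma),\qquad s=t+S,\qquad n=\lceil1/(s\sqrt\ell)\rceil .$$

The definition of $S$ can be written as

$$S=\frac{3w\chi\gamma\ell}{2\pi vv_\lambda}\asymp\gamma\lambda^{-1/2}\ell=\lambda\ell e^{-\ell}.$$

In particular $S=o(\lambda)$, $s\to0$ and $s=O(\lambda)$. By (5),

$$\sum_{r\le N}g_r\le C\gamma\lambda^{-1/2}\log(2+\lambda N),$$

which is $O(S)$ for $N=O(1/S)$. So the last condition of (15) holds. We also have

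$$ns\to0,\qquad g_n=o(s^2),\qquad3w\chi\sum_{r=1}^ng_r=S+o(s),\qquad S_n=S+o(s).\tag{21}$$

The first statement is clear, and the second follows from $g_n\le CSs/\sqrt\ell$. In the last two statements the left sides are $O(S)$, so by passing to subsequences we may assume $s=O(S)$. Then $\log(\lambda n)\sim\ell$. For fixed $A$, the terms with $r\le A/\lambda$ contribute $o(S)$. For the remaining terms use (6), and let $A\to\infty$. The sum over $j,k,l$ is handled by (4) and the uniform exponential decay of $W$.

This derivation of (15) and (21) used only the properties $0\le t\le s\to0$ and $S=O(s)$ of $s$.

Let $h=\eta s^{3/2}$, with $\eta\in(0,1]$ fixed. By (8), $\operatorname{Var}\bar\phi_j\le g_nM/h=o(s)$. Together with Lemma 8, this gives $\langle\bar\phi_j\bar\phi_k\bar\phi_l\rangle=M^3+o(s^{3/2})$, uniformly in the indices. Thus

$$\chi h=(S-t)M+wM^3+o(s^{3/2}).\tag{22}$$

Pass to a subsequence along which $\lambda$ and $s/\lambda$ converge and $(t-S)/s\to\tau$. By (22), $M/\sqrt s$ tends to the positive root $\mu_\eta$ of $w\mu^3-\tau\mu=\chi\eta$, with $w,\chi$ at their limiting values. Letting $\eta\downarrow0$ gives

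$$\limsup\,w\,m_\gamma^2/s\le\tau_+ .$$

If $\tau<0$, then $\mu_\eta\le\chi\eta/|\tau|$. Lemma 6, with $\eta$ small, then shows that $m_\gamma=0$ eventually.

It remains to prove that

$$\liminf\,w\,m_\gamma^2/s\ge\tau\qquad\text{if }\tau>0.\tag{23}$$

This will give (b). Part (a) then follows by taking $t=(1\pm\varepsilon)S$.

### 7.3. Proof of (23)

Put $m=\sqrt{\tau s/w}$ and fix a small $\varepsilon>0$. We choose, in this order, a small $\delta$, large integers $K$ and $N$, and a small $\eta$. We then go along the sequence. Constants $C$ do not depend on $K,N,\eta$. Take

$$L_1=\Big\lceil\frac K{\gamma\sqrt s}\Big\rceil,\qquad L_2=\big\lceil K\sqrt{\lambda/s}\,\big\rceil,\qquad h=\eta s^{3/2}.$$

The first condition of (10) follows from (22) for small $\eta$. The second holds because $hm|Q|\ge c\eta\ell\to\infty$. By Proposition 7, it suffices to prove that eventually

$$\langle\bar\sigma^2\rangle_0\ge(1-5\varepsilon)m^2.\tag{24}$$

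Lower the couplings as in (12), with $\Delta=\delta s\le\lambda/2$. This changes $t$ by $O(\delta s)$ and $w$ by $o(1)$. It changes $S$ by $o(s)$, because $|\partial_\lambda S|\le CS/\lambda$. Fix $\delta$ so that eventually, at the lowered couplings,

$$t-S\ge(1-\varepsilon)wm^2.$$

From now on $s$, $m$, $h$ and the rectangles are unchanged, while all other symbols refer to the lowered couplings. Then (15) and (21) still hold, and the left side of (12) is at most $C\eta s|\Lambda|$.

**Step 1: $u\ge(1-\varepsilon)m$ on $R$.**

Let $z=(x,i)$ be a touching point. By (13),

$$\mathsf Pu(z)\ge\mathsf P\psi(z)\ge(1-Cs/K^2)u(z).\tag{25}$$

Since also $\mathsf Pu(z)=u(z)+O(s^{3/2})$, the nonnegative function $u-\psi$ satisfies $\mathsf P(u-\psi)(z)\le Cs^{3/2}$. The Lipschitz property of $\Psi$, and $\psi(z_0)\le C\sqrt s$, give $\sum_y\mathsf P(z,y)|\psi(y)-\psi(z)|\le Cs$. So the numbers $a_j=\langle\phi_{(x,j)}\rangle_h=(\mathsf Ju)(x,j)$ satisfy

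$$\sum_jq(j-i)|a_j-u(z)|\le Cs .$$

Since $|a_j-u(z)|\le C\sqrt s$, Cauchy–Schwarz and (4) give

$$\sum_{j,k,l}W_{ijkl}|a_j-u(z)|\le Cs^{3/4}.\tag{26}$$

By (9) and (21), all covariances of $\phi$ are at most a number $V$ with $3wV=S+o(s)$. By GHS,

$$\langle\phi_j\phi_k\phi_l\rangle_h\le a_ja_ka_l+V(a_j+a_k+a_l).$$

Insert this in (16), and use (25), (26) and $\mathsf X1_\Lambda(z)\ge1$. We obtain

$$0\ge(t-S-Cs/K^2)\,u(z)-wu(z)^3+h-o(s^{3/2}).$$

Eventually $h$ exceeds the error term. Since $u(z)>0$, it follows that $wu(z)^2\ge t-S-Cs/K^2$. For large $K$, (14) gives the claim.

**Step 2: at zero field, the smoothed spin is rarely small.**

Let $\Phi=\mathsf P_\Lambda^n\sigma$ and $U_z=\langle\Phi_z\rangle_h$. By Lemma 9, (8) and (21), uniformly in $z$,

$$U_z=u(z)+o(\sqrt s),\qquad\operatorname{Var}_h\Phi_z=o(s).\tag{27}$$

Apply (17) with a single step, with $f_0=\delta_z$ and $f_1=\mathsf P_\Lambda^{2n}\delta_z$, and sum over $z$. In both states $\langle\cdot\rangle_h$ and $\langle\cdot\rangle_0$ this gives

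$$\big\langle(\Phi,(1-\mathsf P)\Phi)\big\rangle\le(\chi g_n+Cs^2)|\Lambda|\le Cs^2|\Lambda|.\tag{28}$$

The main term of (17) does not depend on $h$. Hence, for $\|f_0\|_1\le1$, admissible $f_1$ and $r\le n$,

$$(f_0,Df_1)=(\mathsf P_\Lambda^rf_0,Df_1)+o(s).\tag{29}$$

Put $\bar D(z,y)=\langle\Phi_z\Phi_y\rangle_h-\langle\Phi_z\Phi_y\rangle_0$. Applying (29) to each argument of $(\delta_z,D\mathsf J_\Lambda\delta_z)$ gives

$$\operatorname{tr}(\bar D\mathsf J_\Lambda)=\operatorname{tr}(D\mathsf J_\Lambda)+o(s|\Lambda|).$$

Since $0<\hat q\le1$, we have $0\le1-\mathsf J\le2(1-\mathsf P)$ as quadratic forms. So (28) gives $\operatorname{tr}\bar D\le\operatorname{tr}(\bar D\mathsf J_\Lambda)+Cs^2|\Lambda|$. With (12),

$$\operatorname{tr}\bar D\le(C\eta+o(1))\,s|\Lambda|.$$

By GKS, $\langle\Phi_z^4\rangle_0\le\langle\Phi_z^4\rangle_h$. Therefore

$$\big\langle(\Phi_z^2-U_z^2)^2\big\rangle_0\le\big\langle(\Phi_z^2-U_z^2)^2\big\rangle_h+2U_z^2\bar D(z,z).$$

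The first term on the right is $o(s^2)$, by (27) and Lemma 8.

Call $z\in R$ *defective* if $|\Phi_z|<(1-2\varepsilon)m$. By Step 1 and Markov's inequality,

$$\langle\#\{\text{defective sites}\}\rangle_0\le(C\eta+o(1))|\Lambda|.\tag{30}$$

**Step 3: the smoothed spin rarely changes sign.**

For $a\in\mathbb Z^2$ put

$$\nu(a)=|\Lambda|^{-1}\big\langle\#\{z:\ z,z+a\in R,\ \Phi_z\Phi_{z+a}\le0\}\big\rangle_0 .$$

Since $R$ is a rectangle, $\nu(a+a')\le\nu(a)+\nu(a')$ when $a,a'$ lie in the same closed quadrant.

By (1) and the formula for $\hat q$,

$$1-\hat J(k_1)\hat q(k_2)\ge c\big(\min(1,k_1^2/\gamma^2)+\lambda k_2^2\big).$$

Parseval's identity therefore gives

$$\|\Phi(\cdot+a)-\Phi\|_2^2\le C(1+\gamma^2a_1^2+a_2^2/\lambda)\,(\Phi,(1-\mathsf P)\Phi).$$

Nondefective values of opposite signs differ by at least $m$. So (28) and (30) give

$$\nu(a)\le C\eta+Cs(\gamma^2a_1^2+a_2^2/\lambda)+o(1).\tag{31}$$

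We claim that

$$\max_a\nu(a)\le CK^2/N+C(N+K)\eta+o(1).\tag{32}$$

Only displacements with $|a_1|\le3L_1$ and $|a_2|\le3L_2$ matter. If $s/\lambda\to0$, split $a$ into $N$ nearly equal steps in the same quadrant. By (31), each step costs at most $C\eta+CK^2/N^2+o(1)$, and (32) follows.

Otherwise $s\asymp\lambda$, so $\lambda\to0$ and $L_2\le CK$. Treat the horizontal part of $a$ as above, and split the vertical part into unit steps. It then suffices to show that $\nu(e)\le C\eta+o(1)$.

Let $z=(x,i)$ and $y=z+e$ lie in $\Lambda$. In either state,

$$\langle\sigma_z\sigma_y\rangle=\langle\kappa_{i,i+1}(b)\rangle+\langle\kappa_i(b)\kappa_{i+1}(b)\rangle .$$

By (3) and Taylor's formula, $\kappa_{i,i+1}(b)=\theta+\mathcal O(\theta^{1/4}s)$, and here $\theta\to0$. Then (19) and (29) give

$$D(z,y)=(\mathsf P_\Lambda\delta_z,D\mathsf P_\Lambda\delta_y)+o(s)=\bar D(z,y)+o(s).$$

By Cauchy–Schwarz, GKS and (27),

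$$\langle|\Phi_z\Phi_y|\rangle_0\le U_zU_y+o(s)=\langle\Phi_z\Phi_y\rangle_h+o(s).$$

Hence $\langle|\Phi_z\Phi_y|-\Phi_z\Phi_y\rangle_0\le D(z,y)+o(s)$. The integrand on the left is at least $m^2$ when $z,y$ are nondefective with opposite signs. Summing over $z$ and using (12) and (30) gives $\nu(e)\le C\eta+o(1)$. This proves (32).

**Step 4: conclusion.**

Choose $z,y$ independently and uniformly in $R$. Let $\zeta$ be the probability, at zero field, that one of them is defective or that $\Phi_z\Phi_y\le0$. By (30) and (32), we can make $\limsup\zeta$ as small as we like, by choosing $N$ large and then $\eta$ small.

Put $f=1_R/|R|$. By Lemma 8 and Cauchy–Schwarz,

$$\langle\sigma(\mathsf P_\Lambda^nf)^2\rangle_0=|R|^{-2}\sum_{z,y\in R}\langle\Phi_z\Phi_y\rangle_0\ge(1-\zeta)(1-2\varepsilon)^2m^2-Cs\sqrt\zeta .$$

The vector $f$ is admissible, because $\mathsf J1_\Lambda=1$ on $R$ and $|\Lambda|\le3|R|$. Apply (17) with $f_0=f$, once with $f_1=f$ and once with $f_1=\mathsf P_\Lambda^nf$, and add. Since $\Gamma_n$ has nonnegative entries,

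$$\langle\bar\sigma^2\rangle_0\ge\langle\sigma(\mathsf P_\Lambda^nf)^2\rangle_0-o(s).$$

This proves (24), hence (23), and completes the proof of Theorem 3. ∎

### 7.4. Proof of Corollary 4

At $\beta=1$ we have $t=e^{2\lambda}-1$. The existence of $c_-$ follows from Theorem 3(c).

Now let $\gamma\to0$ and $\lambda\gamma^{-2/3}\to\infty$. We may assume that $\lambda$ converges in $[0,\infty]$.

If the limit is $0$, then $t\sim2\lambda$, $S=o(\lambda)$ and $w\to1/3$. Theorem 3(b) gives $m_\gamma^2\sim6\lambda$, and the expansion of $p'$ gives $m_0^2\sim6\lambda$.

If the limit is positive, use Theorem 2 and the monotonicity of $m_\gamma$ in $\lambda$. Since $m_0(1,\cdot)$ is continuous and tends to $1$ at infinity, again $m_\gamma/m_0\to1$.

Finally, if no $c_+$ existed, there would be such a sequence with $m_\gamma=0$, contradicting what was just proved. ∎
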